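\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ide}[1]{\langle #1\rangle}
\newcommand{\kx}{\mathbf x}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Kirchberg's classification]{A short proof of Kirchberg's classification of $\mathcal O_\infty$-stable $C^\ast$-algebras}
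\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Kirchberg's theorem that every ideal-related $KK$-equivalence between separable, nuclear, stable, $\Oi$-stable $C^\ast$-algebras lifts to an isomorphism, uniquely up to asymptotic unitary equivalence, together with its unital version. No stable uniqueness theorem is used, and the necessary ideal-related embedding theorem is proved along the way by means of a scaling element.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Kirchberg and Phillips showed that $KK$-theory classifies the separable, nuclear, simple, purely infinite $C^\ast$-algebras, see \cite{Phi,Ror}. In \cite{Kir}, Kirchberg outlined how simplicity can be dropped if the algebras are $\Oi$-stable and $KK$-theory is made to remember their ideals. The first complete published proof is Gabe's memoir \cite{Gab}, which builds on his treatment \cite{GabO2} of the $\mathcal O_2$-stable case.

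Gabe's proof rests on two substantial theorems: an ideal-related $\mathcal O_2$-embedding theorem, and an ideal-related form of the stable uniqueness theorem of Dadarlat and Eilers \cite{DE}. The surrounding theory has since been improved. Cuntz and Gabe \cite{CG} developed ideal-related $KK$-theory through quasihomomorphisms, and Szab\'o \cite{Sza} removed the stabilisation from the stable uniqueness theorem. For simple algebras, Bouwen and Gabe \cite{BG} gave a proof which does not presuppose the $\mathcal O_2$-embedding theorem, but which still uses a uniqueness theorem of Dadarlat--Eilers type. The purpose of this paper is to prove the general classification theorem without assuming either of the two theorems. The embedding theorem gets a short proof, and stable uniqueness is not needed at all.

\subsection*{The main results}

Let $X$ be a topological space. An \emph{$X$-$C^\ast$-algebra} is a $C^\ast$-algebra $A$ with an order preserving map $U\mapsto A(U)$ from the open subsets of $X$ to the ideals of $A$. It is \emph{tight} if this map is an order isomorphism. A $\ast$-homomorphism $\phi\colon A\to B$ is \emph{equivariant} if $\phi(A(U))\subseteq B(U)$ for all $U$, and an \emph{$X$-isomorphism} if it also has an equivariant inverse. When $A$ and $B$ are tight, $\phi$ is called \emph{$X$-full} if $\phi^{-1}(B(U))=A(U)$ for all $U$. In that case $\phi(a)$ generates the ideal $B(U)$ whenever $a$ generates $A(U)$. The groups $KK(X;A,B)$ are recalled in Section \ref{s:KK}.

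As usual, the algebras are classified by first classifying maps.

\begin{introtheorem}[Existence]\label{t:exist}
Let $A$ and $B$ be separable, tight $X$-$C^\ast$-algebras, with $A$ nuclear and with $B$ stable and $\Oi$-stable. Every element of $KK(X;A,B)$ is the class of an $X$-full $\ast$-homomorphism $A\to B$.
\end{introtheorem}

\begin{introtheorem}[Uniqueness]\label{t:unique}
Let $A$ and $B$ be as in Theorem \ref{t:exist}. For $X$-full $\ast$-homomorphisms $\phi,\psi\colon A\to B$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $KK(X;\phi)=KK(X;\psi)$;
\item[$(ii)$] $\phi$ and $\psi$ are homotopic through equivariant $\ast$-homomorphisms;
\item[$(iii)$] there is a norm-continuous path $(u_t)_{t\geq0}$ of unitaries in the unitisation $\widetilde B$, with $u_0=1$, such that $u_t\phi(a)u_t^\ast\to\psi(a)$ for all $a\in A$.
\end{itemize}
\end{introtheorem}

These imply Kirchberg's theorem, in the form of \cite[Theorem G]{Gab}.\footnote{Numbered references to \cite{Gab} follow the arXiv version.}

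\begin{introtheorem}[Classification]\label{t:class}
Let $A$ and $B$ be separable, nuclear, $\Oi$-stable, tight $X$-$C^\ast$-algebras.
\begin{itemize}
\item[$(a)$] Suppose $A$ and $B$ are stable. An element $\kx\in KK(X;A,B)$ is the class of an $X$-isomorphism $A\to B$ if and only if it is invertible.
\item[$(b)$] Suppose $A$ and $B$ are unital. An element $\kx\in KK(X;A,B)$ is the class of an $X$-isomorphism $A\to B$ if and only if it is invertible and the induced map $K_0(A)\to K_0(B)$ takes $[1_A]$ to $[1_B]$.
\end{itemize}
In both cases $\kx$ determines the $X$-isomorphism up to asymptotic unitary equivalence.
\end{introtheorem}

Call two separable $C^\ast$-algebras \emph{ideal-related $KK$-equivalent} if they carry tight actions of one space $X$ for which they are $KK(X)$-equivalent.

\begin{introcorollary}\label{c:class}
For separable, nuclear, $\Oi$-stable $C^\ast$-algebras, stable isomorphism is the same as ideal-related $KK$-equivalence.
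\end{introcorollary}

The memoir \cite{Gab} also classifies nuclear maps with exact domain, for more general actions of $X$. Those results are not needed for Theorem \ref{t:class} and are not reproved here.

\subsection*{The method, and its relation to earlier work}

The plan is to identify $KK$-classes with homotopy classes of $\ast$-homomorphisms, and to show that homotopy implies asymptotic unitary equivalence. For simple algebras this is the plan of Phillips \cite[Theorems 2.3.7 and 4.1.1]{Phi}, who carried it out with asymptotic morphisms, $E$-theory and Kirchberg's tensorial absorption theorems. Three observations make a direct argument possible. I have not found them used in this way before.

First, \emph{approximate uniqueness over an interval is asymptotic uniqueness} (Section \ref{s:htpy}). A telescoping sum shows that homotopic $X$-full maps are approximately unitarily equivalent. Applied to the homotopy itself, regarded as a map into $C([0,1],B)$, the same argument produces a continuous path of unitaries. So the path algebras and strongly $\Oi$-stable maps of \cite{Gab} are not needed.

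Second, \emph{embeddings come from scaling elements} (Section \ref{s:emb}). In \cite{KP}, \cite{GabO2} and \cite[Section 14]{Gab} one embeds a suspension, extends the embedding to a crossed product by $\mathbb Z$, and cuts by a projection. In the ideal-related case the first of these steps uses either Michael's selection theorem with the structure theory of \cite{KR}, or \cite[Lemma 3.5]{BGSW}. Here a compactness argument in the primitive ideal space leads to a scaling element which commutes with a representation of $A$. Cutting the representation by the associated defect projection gives the embedding.

Third, \emph{$\Oi$ contains the unitised compact operators $\widetilde\K$} (Section \ref{s:KK}). Voiculescu's argument moves any Cuntz pair into $B\otimes\widetilde\K\subseteq B\otimes\Oi\cong B$, where it is a pair of honest $\ast$-homomorphisms. This proves existence. The same lemma, applied to a homotopy of Cuntz pairs, gives a homotopy of $\ast$-homomorphisms, and this proves uniqueness. It replaces the unitary path of \cite[Section 7]{Gab} and the stable uniqueness theorem of \cite[Section 13]{Gab}. The inputs of the latter disappear as well: one needs neither the agreement of homotopy with operator homotopy, nor the asymptotic innerness of uniformly continuous paths of automorphisms.

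The other ingredients are variants of known arguments. They are proved here, and credited where they appear.

\subsection*{What is assumed}

I use textbook material on primitive ideal spaces, quasicentral approximate units and Hilbert modules, and the following four results, all of which predate \cite{Gab} and \cite{GabO2}.
\begin{itemize}
\item[(F1)] Full, properly infinite projections with the same $K_0$-class are Murray--von Neumann equivalent. Every non-zero projection $p\in\Oi$ is full and properly infinite, and $p\Oi p$ has connected unitary group \cite{Cun}, \cite[Chapter 4]{Ror}.
\item[(F2)] $\Oi\cong\Oi\otimes\Oi\cong\bigotimes_{\mathbb N}\Oi$ \cite[Section 7.2]{Ror}, \cite{TW}. This is not elementary, and it is equally a prerequisite for \cite{Gab}.
\item[(F3)] If $A$ is nuclear and $N$ is any $C^\ast$-algebra, then every ideal of $A\otimes N$ is the closed sum of the product ideals $I\otimes J$ it contains \cite[Propositions 2.16 and 2.17]{BK}.
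\item[(F4)] The Kasparov product makes $KK(X)$ a category, in which composing with the class of an equivariant $\ast$-homomorphism $\lambda$ is the push-forward $\lambda_\ast$, and in which the corner embeddings $A\to A\otimes\K$ are invertible \cite[Section 3]{MN}.
\end{itemize}

\subsection*{Notation}

Ideals are closed and two-sided, and $\ide d$ is the ideal generated by $d$. The matrix units of $\K$ are $e_{k,l}$, and the generating isometries of $\Oi$ are $s_1,s_2,\dots$. Write $ID=C([0,1],D)$ and $D_\infty=\ell^\infty(D)/c_0(D)$, and regard $D$ as the constants in either algebra. If $B$ is an $X$-$C^\ast$-algebra, then so is $B\otimes C$, with ideals $B(U)\otimes C$. For maps into a stable algebra $D$, or into $D_\infty$, the \emph{Cuntz sum} is $\phi\oplus\psi=r_1\phi(-)r_1^\ast+r_2\psi(-)r_2^\ast$, where $r_1,r_2\in\M(D)$ are isometries with $r_1r_1^\ast+r_2r_2^\ast=1$.

\section{Domination and equivalence of $\ast$-homomorphisms}\label{s:dom}

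In this section and the next, $A$ is separable and nuclear, and $D$ is separable, stable and $\Oi$-stable. Put $E=\M(D)_\infty$, which contains $D_\infty$ as an ideal. By (F2), $\M(D)$ contains unital copies of $\Oi$ which almost commute with any given finite subset of $D$. By stability it contains isometries $S_n$ with $S_n^\ast d\to0$ for all $d\in D$. Hence for every separable subset $T\subseteq D_\infty$ there are a unital copy of $\Oi$ in $E$ commuting with $T$, and an isometry $S\in E$ with $S^\ast T=0$.

Nuclearity of $A$ enters only through the following lemma. It is the Hahn--Banach argument of Kirchberg and R\o rdam \cite[Proposition 4.2]{KR}, see also \cite[Theorem 3.3]{GabO2}, with some control of supports. Outside Section \ref{s:emb} only the case $e=f=1$ is used.

\begin{lemma}\label{l:HB}
Let $\pi\colon A\to E$ be a $\ast$-homomorphism, and let $e,f\in E$ be positive contractions such that $fe=e$, $e$ commutes with $\pi(A)$, and $e\pi(A)\subseteq D_\infty$. Let $\rho\colon A\to D_\infty$ be completely positive, and suppose that
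\[
\rho(a)\in\ide{e\pi(a)}\quad\text{and}\quad\rho(a)\leq f
\]
for all positive contractions $a\in A$. Then there is $v\in D_\infty$ with $v^\ast\pi(-)v=\rho$, $v^\ast v\leq f$ and $fv=v$.
\end{lemma}

\begin{proof}
We first show that $\rho$ is a point-norm limit of finite sums
\begin{equation}\label{eq:cone}
\gamma=\sum_i d_i^\ast e\pi(-)ed_i,\qquad d_i\in E.
\end{equation}
These form a convex set. By the Hahn--Banach theorem it suffices, given $a_1,\dots,a_n\in A$ and $g_1,\dots,g_n\in E^\ast$, to approximate $\sum_kg_k(\rho(a_k))$ by numbers $\sum_kg_k(\gamma(a_k))$. Write each $g_k$ as a linear combination of positive functionals, and let $(\sigma,H,\xi)$ be the GNS triple of the sum of all these. Then $g_k=(\sigma(-)c_k\xi\mid\xi)$ for some $c_k$ in $N:=\sigma(E)'$.

The subspace $H_0=\overline{\sigma(e)H}$ is invariant under $N$ and $\sigma(\pi(A))$. On $A\otimes_{\max}N=A\otimes N$, define a representation and a positive functional by
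\[
\Pi(a\otimes c)=\sigma(\pi(a))c|_{H_0},\qquad \omega(a\otimes c)=(\sigma(\rho(a))c\xi\mid\xi).
\]
Suppose that $a\geq0$ and $\Pi(a\otimes c)=0$. The ideal $\{d\in E:\sigma(d)c=0\}$ then contains $e\pi(a)$, hence $\rho(a)$, and so $\omega(a\otimes c)=0$. By (F3), $\omega$ vanishes on $\ker\Pi$. Therefore $\omega$ is a weak$^\ast$ limit of sums of positive vector functionals of $\Pi$ \cite[Section 3.4]{Dix}. The vectors may be taken of the form $\sigma(ed)\xi$ with $d\in E$, as these are dense in $H_0$. The functional of such a vector takes $a_k\otimes c_k$ to $g_k(d^\ast e\pi(a_k)ed)$, while $\omega(a_k\otimes c_k)=g_k(\rho(a_k))$. This proves the claim.

Choose a unital copy of $\Oi$ commuting with $e\pi(A)e$. Then the map \eqref{eq:cone} equals $d^\ast e\pi(-)ed$, where $d=\sum_is_id_i$. Given a finite set $\F\subseteq A$, pick a positive contraction $u\in A$ with $uau\approx a$ for $a\in\F$. Then pick $d$ such that $d^\ast e\pi(-)ed$ is close to $\rho$ on $u\F u\cup\{u^2\}$. The element $v=e\pi(u)d\in D_\infty$ satisfies
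\[
fv=v,\qquad v^\ast v\approx\rho(u^2)\leq f,\qquad v^\ast\pi(a)v\approx\rho(a)\quad(a\in\F),
\]
with errors as small as we like. Since $A$ is separable, a diagonal sequence of such elements satisfies all three conditions exactly.
\end{proof}

The next computation is standard, cf.~\cite[Lemma 3.8]{GabO2}.

\begin{lemma}\label{l:compress}
Let $\phi,\psi\colon A\to E$ be $\ast$-homomorphisms, and let $v\in E$ be a contraction with $v^\ast\psi(-)v=\phi$. Then $\psi(a)v=v\phi(a)$ and $v^\ast v\phi(a)=\phi(a)$ for all $a\in A$. Moreover, $vv^\ast$ commutes with $\psi(A)$, and $(1-vv^\ast)\psi(-)$ is a $\ast$-homomorphism.
\end{lemma}

\begin{proof}
For $z=\psi(a)v-v\phi(a)$ one has $z^\ast z=-\phi(a)^\ast(1-v^\ast v)\phi(a)\leq0$, so both sides vanish. This gives the two identities, and hence $vv^\ast\psi(a)=v\phi(a)v^\ast=\psi(a)vv^\ast$. Finally $(1-vv^\ast)vv^\ast\psi(a)=v(1-v^\ast v)\phi(a)v^\ast=0$, so $(1-vv^\ast)\psi(-)$ is multiplicative.
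\end{proof}

\begin{definition}
Let $\phi,\psi\colon A\to D_\infty$ be $\ast$-homomorphisms. Write $\phi\sim\psi$ if they are conjugate by a unitary in $(\widetilde D)_\infty$. Write $\phi\prec\psi$ if $\phi(a)\in\ide{\psi(a)}$ for all $a\in A_+$. Say that $\phi$ is \emph{idempotent} if $\phi\sim\phi\oplus\phi$.
\end{definition}

\begin{lemma}\label{l:rotate}
Let $\phi\colon A\to D_\infty$ be a $\ast$-homomorphism, and let $v\in E$ be a contraction with $v^\ast v\phi(a)=\phi(a)$ for all $a\in A$. Then $v\phi(-)v^\ast\sim\phi$.
\end{lemma}

\begin{proof}
Choose a positive contraction $h\in D_\infty$ acting as a unit on $\phi(A)$. Replacing $v$ by $vh$, we may assume that $v\in D_\infty$. Let $S\in E$ be an isometry with $S^\ast v=S^\ast h=0$. Left multiplication by the skew-adjoint element $k=Sv^\ast-vS^\ast\in D_\infty$ takes $v\phi(a)$ to $S\phi(a)$, and $S\phi(a)$ to $-v\phi(a)$. So the unitary $\exp(\frac\pi2k)$ takes $v\phi(a)$ to $S\phi(a)$, and thus $v\phi(-)v^\ast\sim S\phi(-)S^\ast$. With $h$ in place of $v$, the same argument gives $\phi\sim S\phi(-)S^\ast$.
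\end{proof}

In particular, unitaries in $E$ preserve $\sim$-classes, so these classes form an abelian semigroup under $\oplus$. Part $(b)$ below takes the place of the uniqueness theorem for $\mathcal O_2$-stable maps in \cite[Section 3]{GabO2}.

\begin{proposition}\label{p:semigroup}
Let $\phi,\psi\colon A\to D_\infty$ be $\ast$-homomorphisms.
\begin{itemize}
\item[$(a)$] If $\phi\prec\psi$, then $\psi\sim\phi\oplus\chi$ for some $\ast$-homomorphism $\chi\colon A\to D_\infty$.
\item[$(b)$] If $\phi\prec\psi$ and $\phi$ is idempotent, then $\psi\sim\phi\oplus\psi$. Hence if $\phi\prec\psi\prec\phi$ and both are idempotent, then $\phi\sim\psi$.
\item[$(c)$] There is an idempotent $\theta\colon A\to D_\infty$ with $\phi\prec\theta\prec\phi$.
\end{itemize}
\end{proposition}

\begin{proof}
$(a)$: Lemma \ref{l:HB} gives a contraction $v$ with $v^\ast\psi(-)v=\phi$. By Lemma \ref{l:compress}, $\chi=(1-vv^\ast)\psi(-)$ is a $\ast$-homomorphism, and $(1-vv^\ast)^{1/2}\psi(a)v=v(1-v^\ast v)^{1/2}\phi(a)=0$. So the isometry $w=r_1v^\ast+r_2(1-vv^\ast)^{1/2}$ satisfies $w\psi(-)w^\ast=\phi\oplus\chi$. Apply Lemma \ref{l:rotate}.

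$(b)$: By $(a)$ we have $\psi\sim\phi\oplus\chi\sim\phi\oplus\phi\oplus\chi\sim\phi\oplus\psi$.

$(c)$: Take a unital copy of $\Oi$ commuting with $\phi(A)$, and put $q=1-s_1s_1^\ast$ and $\theta=q\phi(-)$. Then $\theta\prec\phi$, and $\phi=s_2^\ast\theta(-)s_2\prec\theta$. The projections $q$, $s_2qs_2^\ast$ and $q-s_2qs_2^\ast$ are non-zero and vanish in $K_0(\Oi)$. By (F1) there are $t_1,t_2\in\Oi$ with $t_1^\ast t_1=t_2^\ast t_2=t_1t_1^\ast+t_2t_2^\ast=q$. Now $w=r_1t_1^\ast+r_2t_2^\ast$ satisfies $w^\ast w=q$ and $w\theta(-)w^\ast=\theta\oplus\theta$. Apply Lemma \ref{l:rotate}.
\end{proof}

\section{Homotopy and asymptotic unitary equivalence}\label{s:htpy}

The first half of the following proof is a telescoping argument familiar from \cite{Dad} and \cite{Phi}. The second half applies the first half again, over an interval.

\begin{theorem}\label{t:htpy}
Let $(\phi_\tau)_{\tau\in[0,1]}$ be a homotopy of $\ast$-homomorphisms $A\to D$ such that, for each $a\in A_+$, the ideal $\ide{\phi_\tau(a)}$ does not depend on $\tau$. Then there is a norm-continuous unitary path $(u_t)_{t\geq0}$ in $\widetilde D$ with $u_0=1$ and $u_t\phi_0(a)u_t^\ast\to\phi_1(a)$ for all $a\in A$.
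\end{theorem}

\begin{proof}
We use all three parts of Proposition \ref{p:semigroup}. Let $\theta\colon A\to D_\infty$ be idempotent with $\phi_0\prec\theta\prec\phi_0$, and let $n\geq2$. Since $\phi_{1/n}\oplus\dots\oplus\phi_{(n-1)/n}\prec\theta$, there is $\chi$ with $\theta\sim\phi_{1/n}\oplus\dots\oplus\phi_{(n-1)/n}\oplus\chi$. Both $\phi_0$ and $\phi_1$ absorb $\theta$, so
\begin{align*}
\phi_0&\sim\phi_0\oplus\phi_{1/n}\oplus\dots\oplus\phi_{(n-1)/n}\oplus\chi,\\
\phi_1&\sim\phi_{1/n}\oplus\phi_{2/n}\oplus\dots\oplus\phi_1\oplus\chi.
\end{align*}
At $a\in A$ the right hand sides differ by at most $\max_k\|\phi_{k/n}(a)-\phi_{(k-1)/n}(a)\|$, which tends to $0$ as $n\to\infty$. Unitaries in $(\widetilde D)_\infty$ lift to sequences of unitaries. Hence $\phi_0$ and $\phi_1$ are approximately unitarily equivalent, with unitaries in $\widetilde D$.

Now define $\Phi_\tau\colon A\to ID$ by $\Phi_\tau(a)(r)=\phi_{r\tau}(a)$. An ideal of $ID$ is determined by its images under the point evaluations, so $\ide{\Phi_\tau(a)}$ does not depend on $\tau$. The previous paragraph therefore applies to $ID$ and $(\Phi_\tau)$. It gives continuous unitary paths $w_n\colon[0,1]\to\widetilde D$, $n\geq1$, with
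\begin{equation}\label{eq:uniform}
\lim_{n\to\infty}\sup_{r\in[0,1]}\|w_n(r)\phi_0(a)w_n(r)^\ast-\phi_r(a)\|=0,\qquad a\in A.
\end{equation}
This remains true if $w_n(r)$ is replaced by $w_n(r)w_n(0)^\ast$, so we may assume $w_n(0)=1$. Put $w_0=1$ and
\[
u_{n+r}=w_n(1)w_n(r)^\ast w_{n+1}(r),\qquad n\geq0,\ r\in[0,1].
\]
The $n$th piece runs from $w_n(1)$ to $w_{n+1}(1)$, so $(u_t)$ is well defined and continuous, and $u_0=1$. By \eqref{eq:uniform}, conjugation by the three factors takes $\phi_0(a)$ successively to $\phi_r(a)$, $\phi_0(a)$ and $\phi_1(a)$, with errors tending to $0$ uniformly in $r$.
\end{proof}

\section{An ideal-related embedding theorem}\label{s:emb}

In this section and the next, $A$ and $B$ are as in Theorem \ref{t:exist}, and we assume they are non-zero. The goal of this section is the following case of the ideal-related $\mathcal O_2$-embedding theorem, cf.~\cite{Kir}, \cite[Theorem 6.1]{GabO2} and \cite[Section 14]{Gab}.

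\begin{theorem}\label{t:emb}
There exists an $X$-full $\ast$-homomorphism $A\to B$.
\end{theorem}

All definitions depend on $X$ only through its lattice of open sets. Tightness identifies this lattice with the ideal lattices of $A$ and $B$, and the primitive ideals of a separable $C^\ast$-algebra are its prime ideals. We may therefore assume that $X=\operatorname{Prim}A=\operatorname{Prim}B$. For $a$ in $A$ or $B$, let $a(x)$ be its image in the quotient at $x\in X$. Then $a$ belongs to the ideal of $U$ exactly when it vanishes outside $U$. The function $x\mapsto\|a(x)\|$ is lower semicontinuous, and $\{x:\|a(x)\|\geq\delta\}$ is compact for $\delta>0$ \cite[Section 3.3]{Dix}.

The first step copies these norm functions from $A$ to $B$. Quasicentral approximate units are used as in Voiculescu's work on quasidiagonality \cite{Voi}; a related construction is \cite[Lemma 3.5]{BGSW}.

\begin{lemma}\label{l:local}
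Let $\F\subseteq A_+$ be finite and $\epsilon>0$. There are a $\ast$-homomorphism $\pi\colon A\to\M(B)$ and positive contractions $e,f\in B$ with $fe=e$, such that
\[
\|[h,\pi(a)]\|\leq\epsilon,\qquad\big|\,\|(h\pi(a))(y)\|-\|a(y)\|\,\big|\leq2\epsilon
\]
for all $h\in\{e,f\}$, $a\in\F$ and $y\in X$.
\end{lemma}

\begin{proof}
Each $x\in X$ has the open neighbourhood
\[
U_x=\{y\in X:\|a(y)\|>\|a(x)\|-\epsilon\text{ for all }a\in\F\}.
\]
Pick $b_x\in B(U_x)_+$ with $\|b_x(x)\|>1$, and let $V_x$ be the open set $\{y:\|b_x(y)\|>1\}$. Only finitely many of the compact sets $K_{a,m}=\{y:\|a(y)\|\geq m\epsilon\}$, for $a\in\F$ and integers $m\geq1$, are non-empty. So there is a finite non-empty set $Y\subseteq X$ such that each $K_{a,m}$ is covered by the sets $V_x$ with $x\in Y\cap K_{a,m}$.

For $x\in Y$, let $\sigma_x$ be a representation of $A$ on $\ell^2$ with kernel $x$. Fix continuous functions $g_1,g_2\colon[0,\infty)\to[0,1]$ which vanish at $0$, equal $1$ on $[1,\infty)$, and satisfy $g_2g_1=g_1$. If $k$ is far enough out in an approximate unit of $\K$ which is quasicentral for these representations, then
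\[
\|[g_i(k),\sigma_x(a)]\|\leq\epsilon,\qquad\|g_i(k)\sigma_x(a)\|\geq\|a(x)\|-\epsilon
\]
for $i=1,2$, $a\in\F$ and $x\in Y$. As $B$ is stable, it is $X$-isomorphic to $B\otimes\K(\bigoplus_Y\ell^2)$. In this picture put
\[
\pi=\bigoplus_{x\in Y}1\otimes\sigma_x,\qquad e=\bigoplus_{x\in Y}g_1(b_x)\otimes g_1(k),\qquad f=\bigoplus_{x\in Y}g_2(b_x)\otimes g_2(k).
\]
Then $fe=e$ and the commutator estimate holds. With $i=1$ for $h=e$, and $i=2$ for $h=f$,
\[
\|(h\pi(a))(y)\|=\max_{x\in Y}\|g_i(b_x)(y)\|\,\|g_i(k)\sigma_x(a)\|.
\]
Only those $x$ with $y\in U_x$ contribute, so this is at most $\|a(y)\|+\epsilon$. For the lower bound we may suppose that $m\epsilon\leq\|a(y)\|<(m+1)\epsilon$ with $m\geq1$. Then $y\in V_x$ for some $x\in Y\cap K_{a,m}$, and this $x$ contributes at least $m\epsilon-\epsilon>\|a(y)\|-2\epsilon$.
\end{proof}

\begin{definition}
A positive element $z\in B_\infty$ is a \emph{model} of $a\in A_+$ if some (equivalently, every) representing sequence $(z_n)$ satisfies $\|z_n(x)\|\to\|a(x)\|$ uniformly in $x\in X$.
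\end{definition}

\begin{lemma}\label{l:model}
Any two models of $a$ generate the same ideal of $B_\infty$.
\end{lemma}

\begin{proof}
Let $z$ and $z'$ be models with positive lifts $(z_n)$ and $(z_n')$, and let $\epsilon>0$. For large $n$ we have $\|z_n'(x)\|\leq\|z_n(x)\|+\epsilon$ for all $x$. So $(z_n'-2\epsilon)_+$ vanishes wherever $(z_n-\epsilon)_+$ does, and it is therefore a limit of finite sums $\sum_id_i^\ast(z_n-\epsilon)_+d_i$ with $d_i\in B$. Such a sum is close to $c^\ast c$, where $c=(z_n-\epsilon)_+^{1/2}\sum_is_id_i$ and the $s_i$ come from a sufficiently central copy of $\Oi$ in $\M(B)$.

Let $g(t)=\min(t/\epsilon,1)$. For large $n$ we have found $c_n\in B$ with $g(z_n)c_n=c_n$ and $\|c_n^\ast c_n-(z'_n-2\epsilon)_+\|\leq1/n$. The sequence $(c_n)$ is bounded, and its class $c\in B_\infty$ satisfies $(z'-2\epsilon)_+=c^\ast g(z)c\in\ide z$. Hence $z'\in\ide z$, and the claim follows by symmetry.
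\end{proof}

Blackadar and Cuntz \cite{BC} observed that a contraction $v$ with $(v^\ast v)v=v$ gives an isometry $w=v+(1-v^\ast v)^{1/2}$, and hence a projection $1-ww^\ast$ in $\ide v$. Pasnicu and R\o rdam \cite{PR} used this to find projections in purely infinite algebras. The proof below applies the same device relative to $\pi(A)$. Its last step is a known reindexing argument, see \cite[Proposition 1.3.7]{Phi}, where it is attributed to Kirchberg, and \cite[Theorem 4.3]{GabO2}.

\begin{proof}[Proof of Theorem \ref{t:emb}]
Apply Lemma \ref{l:local} with $\epsilon=1/n$ to an increasing sequence of finite sets with dense union in $A_+$. This gives a $\ast$-homomorphism $\pi\colon A\to\M(B)_\infty$ and positive contractions $e,f\in B_\infty$ commuting with $\pi(A)$, such that $fe=e$, and such that $e\pi(a)$ and $f\pi(a)$ are models of $a$ for every $a\in A_+$. Let $J_a\subseteq B_\infty$ be the ideal generated by any model of $a$.

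\emph{A map into $B_\infty$.} Since $f\pi(a)\in J_a=\ide{e\pi(a)}$, Lemma \ref{l:HB} applies to $\rho=f\pi(-)$. Let $v$ be the element it provides. Take a unital copy of $\Oi$ commuting with $f$ and $f\pi(A)$, and put $v_i=vs_i$ for $i=1,2$. Then
\[
v_i^\ast\pi(a)v_j=\delta_{i,j}f\pi(a),\qquad v_i^\ast v_i\leq f,\qquad(1-f)^{1/2}v_i=0.
\]
It follows that $w=v_1+(1-f)^{1/2}$ is a contraction with
\[
w^\ast\pi(a)w=\pi(a),\qquad w^\ast\pi(a)v_2=0,\qquad a\in A.
\]
By Lemma \ref{l:compress}, $w$ commutes with $\pi(A)$, and $\theta=(1-ww^\ast)\pi(-)$ is a $\ast$-homomorphism.

Let $a\in A_+$. Since $v_1^\ast v_1\leq f$, we have $v_1\pi(a)\in J_a$. Also $(1-(1-f)^{1/2})\pi(a)\in J_a$. Thus $w\pi(a)\equiv\pi(a)$ modulo $J_a$, and so $\theta(a)=\pi(a)-w\pi(a)w^\ast\in J_a$. On the other hand, $v_2^\ast\theta(a)v_2=f\pi(a)$ generates $J_a$. Hence $\theta$ takes values in $B_\infty$, and
\begin{equation}\label{eq:Ja}
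\ide{\theta(a)}=J_a,\qquad a\in A_+.
\end{equation}
By Proposition \ref{p:semigroup}$(c)$ we may replace $\theta$ by an idempotent map satisfying \eqref{eq:Ja}.

\emph{A map into $B$.} Represent $\theta$ by a sequence of maps $\theta_n\colon A\to B$. Reindexing along any sequence $n_k\to\infty$ is an endomorphism of $\M(B)_\infty$ which fixes constants and takes models of $a$ to models of $a$. So every reindexing of $\theta$ is idempotent and satisfies \eqref{eq:Ja}. By Proposition \ref{p:semigroup}$(b)$, any two reindexings are unitarily equivalent. Consequently, given a finite set $\F\subseteq A$ and $\epsilon>0$, for all sufficiently large $m$ and $n$ there is a unitary $u\in\widetilde B$ with $\|u\theta_m(a)u^\ast-\theta_n(a)\|<\epsilon$ for $a\in\F$. Indeed, a sequence of counterexamples would give two inequivalent reindexings.

Let $\F_k$ be increasing finite sets with dense union in $A$. Choose $n_1<n_2<\cdots$ and unitaries $u_k\in\widetilde B$ with $\|u_k\theta_{n_{k+1}}(a)u_k^\ast-\theta_{n_k}(a)\|<2^{-k}$ for $a\in\F_k$. Put $W_k=u_1\cdots u_{k-1}$. The maps $W_k\theta_{n_k}(-)W_k^\ast$ represent a $\ast$-homomorphism $\theta'\colon A\to B_\infty$ satisfying \eqref{eq:Ja}. They converge pointwise on $\bigcup_k\F_k$, so $\theta'(A)\subseteq B$.

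Finally, let $a\in A_+$ and $x\in X$. By the definition of a model, the map $B_\infty\to(B/x)_\infty$ annihilates $J_a$ exactly when $a(x)=0$. By \eqref{eq:Ja}, it does so exactly when $\theta'(a)(x)=0$. Hence $\theta'$ is $X$-full.
\end{proof}

\section{From Kasparov modules to $\ast$-homomorphisms}\label{s:KK}

\subsection{Some elementary homotopies}

Write $\phi\simeq\psi$ if $\phi,\psi\colon A\to B$ are homotopic through equivariant $\ast$-homomorphisms. Since $B$ is stable, every isometry $S\in\M(B)$ is joined to $1$ by a strictly continuous path of isometries \cite[Section 1.3]{JT}. So $S\phi(-)S^\ast\simeq\phi$ for equivariant $\phi$, and in particular $\oplus$ is commutative and associative up to $\simeq$. If equivariant maps $\phi$ and $\psi$ have orthogonal ranges, then $\phi+\psi\simeq\phi\oplus\psi$: first conjugate by $r_1$, and then move the second summand along the isometries $\cos(\tau)r_1+\sin(\tau)r_2$. These homotopies stay $X$-full if they start at an $X$-full map.

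\begin{lemma}\label{l:mu}
There is an $X$-isomorphism $\mu\colon B\otimes\Oi\to B$ such that $\mu(-\otimes1)$ is homotopic to $\id_B$ through $X$-full $\ast$-homomorphisms.
\end{lemma}

\begin{proof}
Write $B=B_0\otimes\Oi$. By (F3), every ideal of $B$ has the form $J\otimes\Oi$. Let $\mu=\id_{B_0}\otimes m$ for an isomorphism $m\colon\Oi\otimes\Oi\to\Oi$. It remains to recall why every unital endomorphism $\gamma$ of $\Oi$, such as $m(-\otimes1)$, is homotopic to the identity.

Suppose that $\gamma$ fixes $s_k$ for $k<n$, and let $p=1-\sum_{k<n}s_ks_k^\ast$. The projections $p-\gamma(s_ns_n^\ast)$ and $p-s_ns_n^\ast$ are non-zero and have the same $K_0$-class. By (F1), $s_n\gamma(s_n)^\ast$ extends to a unitary $w_1\in p\Oi p$, and there is a unitary path $(w_\tau)$ in $p\Oi p$ from $w_0=p$ to $w_1$. The endomorphisms $s_k\mapsto(w_\tau+1-p)\gamma(s_k)$ all fix $s_1,\dots,s_{n-1}$, and the last one also fixes $s_n$. Do this for $n=1,2,\dots$ in turn. The concatenated path converges pointwise to the identity.
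\end{proof}

Fix such a $\mu$. Each non-zero projection $p\in\Oi$ gives an $X$-full endomorphism $\kappa_p=\mu(-\otimes p)$ of $B$. Put $p_k=s_ks_k^\ast$, and
\[
\zeta=\kappa_{1-p_1},\qquad\nu=\kappa_{1-p_1-p_2}.
\]
Each $\kappa_{p_k}$ is a conjugate of $\kappa_1$ by an isometry, and hence is homotopic to $\id_B$ through $X$-full maps. The sums $\kappa_1=\kappa_{p_1}+\zeta$ and $\zeta=\kappa_{p_2}+\nu$ are orthogonal. So for every equivariant $\phi\colon A\to B$,
\begin{equation}\label{eq:zeta}
\phi\simeq\phi\oplus\zeta\phi,\qquad\zeta\phi\simeq\phi\oplus\nu\phi,
\end{equation}
and the homotopies are $X$-full if $\phi$ is. Finally, let $j\colon\widetilde\K\to\Oi$ be the unital embedding with $j(e_{k,l})=s_ks_l^\ast$. The equivariant $\ast$-homomorphism $\lambda=\mu\circ(\id_B\otimes j)\colon B\otimes\widetilde\K\to B$ satisfies
\begin{equation}\label{eq:lambda}
\lambda(-\otimes e_{1,1})=\kappa_{p_1}\simeq\id_B,\qquad\lambda(-\otimes(1-e_{1,1}))=\zeta.
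\end{equation}

\subsection{Cuntz pairs}

Let $D$ be a separable $X$-$C^\ast$-algebra. A representation $\pi$ of $A$ on a Hilbert $D$-module is \emph{equivariant} if all inner products $(\xi\mid\pi(a)\eta)$ lie in $D(U)$ whenever $a\in A(U)$. The group $KK(X;A,D)$ consists of the homotopy classes of Kasparov $A$-$D$-modules with equivariant representation, where a homotopy is such a module over $ID$.\footnote{Homotopies are concatenated as in ordinary $KK$-theory. This preserves equivariance, which can be checked at each point of the interval.} The class $KK(X;\phi)$ of an equivariant $\phi\colon A\to D$ is that of $(D,\phi,0)$. By a \emph{Cuntz pair} I mean two equivariant representations $(\pi_+,\pi_-)$ on one Hilbert module which agree modulo the compact operators. It defines a Kasparov module, with the flip as its operator.

\begin{remark}\label{r:pairs}
For stable $D$, the usual construction \cite[Sections 17.4 and 17.6]{Bla} turns a Kasparov module $(\mathcal E_+\oplus\mathcal E_-,\sigma_+\oplus\sigma_-,F)$ into a Cuntz pair $\pi_\pm\colon A\to\M(D)$ of the same class. I recall it, to make clear that it respects $X$. After a locally compact perturbation, $F$ is a self-adjoint contraction, with off-diagonal entry $T\colon\mathcal E_+\to\mathcal E_-$. Consider the isometry
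\[
Z=(T,(1-T^\ast T)^{1/2},0)\colon\mathcal E_+\to\mathcal E_-\oplus\mathcal E_+\oplus\ell^2(D)\cong D,
\]
where the isomorphism comes from Kasparov's stabilisation theorem. Put $\pi_+=Z\sigma_+(-)Z^\ast$ and $\pi_-=\sigma_-\oplus0\oplus0$. This amounts to adding summands on which $A$ acts as zero, a locally compact perturbation, and a unitary equivalence. None of these affects equivariance or the class.

If $D=IB$ and the module is a homotopy from $(B,\phi,0)$ to $(B,\psi,0)$, then the resulting pair has endpoints $(S\phi(-)S^\ast,0)$ and $(S'\psi(-)S'^\ast,0)$ for some isometries $S,S'\in\M(B)$.
\end{remark}

The next lemma serves for both existence and uniqueness. Its proof is the absorption argument of Voiculescu, in the form given by Arveson \cite{Arv} and Kasparov \cite{Kas}. The use of an infinite repeat of an $X$-full map follows \cite[Section 11]{Gab}. Regard $D\otimes\widetilde\K$ as an algebra of operators on $\ell^2(D)$. It contains the compact operators $D\otimes\K$.

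\begin{lemma}[Key lemma]\label{l:key}
Let $D$ be $B$ or $IB$, let $\theta\colon A\to B\subseteq D$ be $X$-full, and put $\Theta=\theta(-)\otimes(1-e_{1,1})$. For every Cuntz pair $\pi_\pm\colon A\to\M(D)$ there is a unitary $R\colon D\oplus\ell^2(D)\to\ell^2(D)$ such that
\[
\Psi_\pm=R\,\mathrm{diag}(\pi_\pm,\Theta)R^\ast
\]
are equivariant $\ast$-homomorphisms $A\to D\otimes\widetilde\K$.

If $D=IB$ and $\pi_-$ vanishes at both endpoints, one can arrange that at both endpoints $\Psi_+=S_1\pi_+(-)S_1^\ast\otimes e_{1,1}+\Theta$ for an isometry $S_1\in\M(B)$.
\end{lemma}

\begin{proof}
Choose isometries $S_k\in\M(B)\subseteq\M(D)$ with $\sum_kS_kS_k^\ast=1$ strictly, and put
\[
\pi=\sum_{k\geq1}S_k\pi_-(-)S_k^\ast,\qquad L=\sum_{k\geq1}S_{k+1}S_k^\ast.
\]
Then $\pi$ is equivariant, $\pi(a)S_1=S_1\pi_-(a)$, and $L$ is an isometry which commutes with $\pi(A)$ and satisfies $S_1S_1^\ast+LL^\ast=1$.

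Let $(\F_n)_{n\geq2}$ be increasing finite sets with dense union in the unit ball of $A$. A quasicentral approximate unit provides $d_n\in D_+$ with $\sum_{n\geq2}d_n^2=1$ strictly and $\|[d_n,\pi(a)]\|\leq2^{-n}$ for $a\in\F_n$. Pick positive contractions $h_n\in D$ with $\|h_nd_n-d_n\|\leq2^{-n}$. If $\ide a=A(U)$, then $h_n\pi(a)h_n\in D(U)=\ide{\theta(a)}$. So Lemma \ref{l:HB} yields contractions $v_n\in D$ with
\[
\|v_n^\ast\theta(a)v_n-h_n\pi(a)h_n\|<2^{-n},\qquad a\in\F_n.
\]
In the situation of the last assertion, $h_n\pi(a)h_n$ vanishes at the endpoints. Multiplying $v_n$ by a suitable scalar function, we then arrange that $v_n$ does too.

Define an adjointable contraction $V$ and an adjointable isometry $W$ from $D$ to $\ell^2(D)$ by the columns
\[
V=(0,v_2d_2,v_3d_3,\dots),\qquad W=((1-V^\ast V)^{1/2},v_2d_2,v_3d_3,\dots).
\]
Then $W^\ast\Theta(a)W=\sum_nd_nv_n^\ast\theta(a)v_nd_n$. For $a\in\F_n$, the $n$th term differs from $\pi(a)d_n^2$ by an element of $D$ of norm at most $4\cdot2^{-n}$. Hence $W^\ast\Theta(a)W-\pi(a)\in D$ for all $a\in A$. It follows that $z=\Theta(a)W-W\pi(a)$ has $z^\ast z\in D$, so $z$ is compact. Define the unitary
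\[
R(d,\xi)=WS_1d+(WLW^\ast+1-WW^\ast)\xi.
\]
Modulo compact operators, $WS_1$ intertwines $\pi_\pm$ with $\Theta$, and $WLW^\ast+1-WW^\ast$ commutes with $\Theta(A)$. Thus $\Psi_\pm(a)-\Theta(a)\in D\otimes\K$, and $\Psi_\pm$ take values in $D\otimes\widetilde\K$. If $a\in A(U)$, then all matrix entries of $\Psi_\pm(a)-\Theta(a)$ lie in $D(U)$. So $\Psi_\pm(a)\in\Theta(a)+D(U)\otimes\K\subseteq D(U)\otimes\widetilde\K$.

At an endpoint where $V$ vanishes, $W$ is the inclusion of the first coordinate, and $\Theta$ is zero on that coordinate. This gives the stated formula for $\Psi_+$.
\end{proof}

\section{The main theorems}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $\kx\in KK(X;A,B)$, and let $\theta\colon A\to B$ be $X$-full (Theorem \ref{t:emb}). Put $C=B\otimes\widetilde\K$. The pair $(\Theta,\Theta)$ is degenerate, so by Remark \ref{r:pairs} and Lemma \ref{l:key}, $\kx$ is represented by a Cuntz pair $(\Psi_+,\Psi_-)$ on $\ell^2(B)$ which consists of equivariant $\ast$-homomorphisms $A\to C$.

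Let $c\colon B\to C$ be given by $c(b)=b\otimes e_{1,1}$. Then $c_\ast\kx$ is represented by the same pair, acting by left multiplication on the Hilbert $C$-module $\ell^2(B)\otimes_cC\cong B\otimes\K$. The module $\{g\in IC:g(0)\in B\otimes\K\}$ gives a homotopy to this pair acting on $C$. Hence $c_\ast\kx=KK(X;\Psi_+)-KK(X;\Psi_-)$. As $\lambda c\simeq\id_B$ by \eqref{eq:lambda}, we get
\[
\kx=KK(X;\lambda\Psi_+)-KK(X;\lambda\Psi_-).
\]
By \eqref{eq:zeta}, composing a $\ast$-homomorphism with $\zeta$ makes its class zero, and composing with $\nu$ changes the sign of its class. So $\lambda\Psi_+\oplus\nu\lambda\Psi_-\oplus\zeta\theta$ has class $\kx$. It is $X$-full because it is equivariant and its last summand is $X$-full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
The implications $(iii)\Rightarrow(ii)\Rightarrow(i)$ are immediate.

$(i)\Rightarrow(ii)$: Let $\theta\colon A\to B$ be any $X$-full map. Apply Remark \ref{r:pairs} and Lemma \ref{l:key} to a homotopy of Kasparov modules from $(B,\phi,0)$ to $(B,\psi,0)$. Then $\Psi_+$ is an equivariant homotopy of maps $A\to B\otimes\widetilde\K$, from $S\phi(-)S^\ast\otimes e_{1,1}+\Theta$ to $S'\psi(-)S'^\ast\otimes e_{1,1}+\Theta$, for some isometries $S,S'\in\M(B)$. Composing with $\lambda$ and using \eqref{eq:lambda} gives
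\[
\phi\oplus\zeta\theta\simeq\psi\oplus\zeta\theta.
\]
Take $\theta=\phi$ and then $\theta=\psi$. By \eqref{eq:zeta} we get $\phi\simeq\psi\oplus\zeta\phi$ and $\psi\simeq\phi\oplus\zeta\psi$. Hence
\[
\psi\simeq\phi\oplus\zeta\psi\simeq\psi\oplus\zeta\phi\oplus\zeta\psi\simeq\psi\oplus\zeta\phi\simeq\phi.
\]

$(ii)\Rightarrow(iii)$: Consider the chain
\[
\phi\simeq\phi\oplus\zeta\phi\simeq\psi\oplus\zeta\phi\simeq\psi\oplus\zeta\psi\simeq\psi.
\]
The outer homotopies come from \eqref{eq:zeta} and are $X$-full. The inner ones come from $(ii)$, and they are $X$-full because each keeps one $X$-full summand fixed. Along an $X$-full homotopy $(\phi_\tau)$ the ideal $\ide{\phi_\tau(a)}$ is constant, so Theorem \ref{t:htpy} applies.
\end{proof}

\subsection{Classification}

What remains is an Elliott intertwining. I use the one-sided form \cite[Proposition 2.3.5]{Ror}, and keep track of the homotopy class by letting the parameter of a unitary path tend to infinity, as in \cite[Section 6]{Gab}.

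\begin{proof}[Proof of Theorem \ref{t:class}]
The conditions on $\kx$ are clearly necessary, and we may assume that $A$ and $B$ are non-zero.

$(a)$: The $X$-isomorphisms are exactly the bijective $X$-full maps, so uniqueness follows from Theorem \ref{t:unique}. Let $\kx$ be invertible. By Theorem \ref{t:exist} there are $X$-full maps $\phi\colon A\to B$ and $\psi\colon B\to A$ with classes $\kx$ and $\kx^{-1}$. Their compositions and the identity maps are $X$-full. So Theorem \ref{t:unique} gives continuous unitary paths $u_t\in\widetilde A$ and $v_t\in\widetilde B$ with $u_t\psi(\phi(a))u_t^\ast\to a$ and $v_t\phi(\psi(b))v_t^\ast\to b$. Extend $\phi$ to the unitisations and put $w_t=v_t\phi(u_t)^\ast$. Then, for $a\in A$ and $b\in B$,
\begin{equation}\label{eq:onesided}
\|w_t\phi(a)w_t^\ast-\phi(a)\|\to0,\qquad\|w_t^\ast bw_t-\phi(u_t\psi(b)u_t^\ast)\|\to0.
\end{equation}

Let $(a_n)$ and $(b_n)$ be dense sequences in $A$ and $B$, and start with $W_0=1$ and $\F_1=\{a_1\}$. Given $W_{n-1}$ and $\F_n$, use \eqref{eq:onesided} to choose $t_n$ and $a_{n,1},\dots,a_{n,n}\in A$ such that, with $W_n=W_{n-1}w_{t_n}$,
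\begin{align*}
\|w_t\phi(a)w_t^\ast-\phi(a)\|&\leq2^{-n}&&(a\in\F_n,\ t\geq t_n),\\
\|W_n^\ast b_kW_n-\phi(a_{n,k})\|&\leq2^{-n}&&(k\leq n).
\end{align*}
Put $\F_{n+1}=\F_n\cup\{a_{n+1},a_{n,1},\dots,a_{n,n}\}$ and $\phi_n=W_n\phi(-)W_n^\ast$.

The maps $W_{n-1}w_t\phi(-)w_t^\ast W_{n-1}^\ast$, for $t\geq t_n$, together with their limit as $t\to\infty$, form a homotopy from $\phi_n$ to $\phi_{n-1}$. On $\F_n$ it stays within $2^{-n}$ of $\phi_{n-1}$. So $(\phi_n)$ converges pointwise to a $\ast$-homomorphism $\alpha$, and these homotopies concatenate to a homotopy from $\phi$ to $\alpha$. Every map in it is a pointwise limit of unitary conjugates of $\phi$. Unitary conjugation preserves norms in all quotients, so all these maps are $X$-full. In particular, $\alpha$ is injective and $KK(X;\alpha)=\kx$. Finally $\|\alpha(a_{n,k})-b_k\|\leq2^{1-n}$ for $k\leq n$, so $\alpha$ is surjective.

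$(b)$: Let $c_A\colon A\to A\otimes\K$ and $c_B\colon B\to B\otimes\K$ be the corner embeddings. By (F4) and $(a)$, there is an $X$-isomorphism $\alpha\colon A\otimes\K\to B\otimes\K$ with $KK(X;\alpha c_A)=(c_B)_\ast\kx$. The projections $p=\alpha(c_A(1))$ and $q=c_B(1)$ are full and properly infinite, and by assumption they have the same $K_0$-class. By (F1) there is $v\in B\otimes\K$ with $vv^\ast=p$ and $v^\ast v=q$. The formula
\[
c_B(\phi(a))=v^\ast\alpha(c_A(a))v
\]
defines an $X$-isomorphism $\phi\colon A\to B$. Up to summands on which $A$ acts as zero, the Kasparov modules of $c_B\phi$ and $\alpha c_A$ are $q(B\otimes\K)$ and $p(B\otimes\K)$, and $v$ is a unitary equivalence between them. As $c_B$ is invertible in $KK(X)$, it follows that $KK(X;\phi)=\kx$.

Let $\psi$ be another $X$-isomorphism of class $\kx$. By (F4), $\phi\otimes\id_\K$ and $\psi\otimes\id_\K$ have the same class, so Theorem \ref{t:unique} gives a unitary path $(u_t)$ conjugating the first asymptotically to the second. Both maps take $c_A(1)$ to $q$, so $[u_t,q]\to0$. For large $t$, the element $qu_tq$ is therefore invertible in $q(B\otimes\K)q\cong B$, and its distance to its unitary part tends to $0$. These unitary parts form a continuous path in $B$ which conjugates $\phi$ asymptotically to $\psi$.
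\end{proof}

\begin{proof}[Proof of Corollary \ref{c:class}]
Stabilising preserves tightness and, by (F4), the $KK(X)$-equivalence class. So ideal-related $KK$-equivalent algebras are stably isomorphic by Theorem \ref{t:class}$(a)$. Conversely, an isomorphism $A\otimes\K\to B\otimes\K$ identifies the ideal lattices of $A$ and $B$. It is an $X$-isomorphism for the resulting tight actions of $X=\operatorname{Prim}A$, and (F4) shows that $A$ and $B$ are $KK(X)$-equivalent.
\end{proof}

\end{document}
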